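\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage{natbib}
\usepackage{hyperref}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\minimize}{minimize}
\newcommand{\prox}{\mathrm{prox}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sqn}[1]{\left\|#1\right\|^2}
\newcommand{\algn}[1]{\textsf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{An Optimal Splitting Algorithm for Every Fixed Stepsize,\\ and the Parameter Insensitivity of ADMM}}
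\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast $f+g$ can be minimized when $f$ is $\mu$-strongly convex and $L$-smooth, $g$ is convex, and both are accessed through proximity operators whose stepsize $\gamma$ cannot be tuned. This is the situation of ADMM with a fixed penalty. With $\kappa=L/\mu$, the best dimension-free linear convergence factor of a deterministic algorithm is exactly
\[
\max\left(\frac{\sqrt\kappa-1}{\sqrt\kappa+1},\ 1-\sqrt{\gamma\mu},\ 1-\frac{1}{\sqrt{\gamma L}}\right).
\]
Thus, every $\gamma\in[4/L,1/(4\mu)]$ allows the same factor as the best stepsize. We also find the exact factor when only the stepsize of $f$ is frozen. It is below $1-1/\sqrt\kappa$ for every $\gamma>0$, and this bound applies whenever $g$ is a constraint or a norm. Both factors are attained by the Momentum Peaceman--Rachford algorithm (MPR), which uses the primal--dual momentum of Condat, Sadiev and Richt\'arik to emulate one stepsize with another. This answers the question of Zhang and White of whether ADMM can be made insensitive to its penalty on nonlinear problems. For quadratic problems, we prove the complexity of order $\sqrt\kappa$ that their experiments suggested for GMRES-accelerated ADMM with any penalty. The known order was $\kappa^{2/3}$, under a normality assumption that we remove.
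\end{abstract}

\section{Introduction}

Throughout, $\X$ is a real Hilbert space, and the problem of interest is
\begin{equation}\label{eqp}
\minimize_{x\in\X}\; f(x)+g(x).
\end{equation}
Here $g$ belongs to the set $\Gamma_0(\X)$ of proper lower semicontinuous convex functions, and $f$ is $\mu$-strongly convex and $L$-smooth (its gradient is $L$-Lipschitz), with $0<\mu<L$. The solution $x^\star$ is unique, and $u^\star\coloneqq-\nabla f(x^\star)\in\partial g(x^\star)$ solves the dual problem $\min_u f^*(-u)+g^*(u)$. We set $\kappa\coloneqq L/\mu$, $\rho\coloneqq\frac{\sqrt\kappa-1}{\sqrt\kappa+1}$ and, for every $\gamma>0$,
\begin{equation}\label{eqnot}
\alpha_\gamma\coloneqq\frac{\gamma L-1}{\gamma L+1},\quad
\beta_\gamma\coloneqq\frac{1-\gamma\mu}{1+\gamma\mu},\quad
\lambda_\gamma\coloneqq\frac{1+\gamma L}{1+\gamma\mu}\in(1,\kappa),\quad
\kappa_\gamma\coloneqq\max\Big(\kappa,\gamma L,\frac1{\gamma\mu}\Big).
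\end{equation}

For $\psi\in\Gamma_0(\X)$, we write $\prox_{\gamma\psi}=(I+\gamma\partial\psi)^{-1}$ and $R_{\gamma\psi}\coloneqq2\,\prox_{\gamma\psi}-I$. The indicator function of a closed convex set $C$ is $\iota_C$, and the projection onto $C$ is $\proj_C$. The \emph{Peaceman--Rachford} algorithm (\algn{PR}) iterates $R_{\gamma f}R_{\gamma g}$, whose fixed point is $x^\star+\gamma u^\star$; the Douglas--Rachford algorithm averages this map with the identity \citep{lio79}. \algn{PR} contracts with factor $\max(\alpha_\gamma,\beta_\gamma)$, and this is tight \citep{gis17}. The factor equals $\rho$ at $\gamma=1/\sqrt{\mu L}$ and is larger everywhere else. At $\gamma=1/L$ or $\gamma=1/\mu$, the number of iterations scales as $\kappa$ instead of $\sqrt\kappa$.

The same sensitivity affects the \emph{Alternating Direction Method of Multipliers} (\algn{ADMM}) for the finite-dimensional problem
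\begin{equation}\label{eqadmm}
\minimize_{y_1,y_2}\;F_1(y_1)+F_2(y_2)\quad\mbox{s.t.}\quad A_1y_1+A_2y_2=c,
\end{equation}
with $F_1$ smooth and strongly convex, $F_2$ proper, closed and convex, and $A_1$ surjective. Its dual has the form \eqref{eqp}, with $f=F_1^*\circ(-A_1^*)$ and $g=F_2^*\circ(-A_2^*)+\langle c,\cdot\rangle$. The two subproblems of \algn{ADMM} with penalty $\gamma$, assumed solvable, evaluate $\prox_{\gamma f}$ and $\prox_{\gamma g}$ \citep{eck92}. Their solvers often rely on a factorization or a preconditioner built for one value of $\gamma$, so that a poor choice is expensive to correct \citep{boy11}.

We therefore regard $\gamma$ as imposed, and we distinguish two oracle models.
\begin{itemize}
\item In \emph{Model A}, only $\prox_{\gamma f}$ and $\prox_{\gamma g}$ can be called.
\item In \emph{Model B}, one can call $\prox_{\gamma f}$, and $\prox_{\tau g}$ for any $\tau>0$.
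\end{itemize}
The oracles of Model B are often available even though both stepsizes are frozen. If $g=\iota_C+\langle c,\cdot\rangle$, then $\prox_{\tau g}(s)=\prox_{\gamma g}(s+(\gamma-\tau)c)$. If $g$ is positively homogeneous, then $\prox_{\tau g}(s)=\frac\tau\gamma\prox_{\gamma g}(\frac\gamma\tau s)$. This covers \eqref{eqadmm} whenever $F_2$ is linear, a norm, or an indicator function.

We ask for the best linear rate in each model, as a function of $\gamma$. Our starting point is the view of Nesterov acceleration developed by \citet{con26}. They attribute acceleration to the strong convexity of $f^*$, and they organize it in two layers. A splitting scheme runs on an auxiliary primal--dual pair with rescaled stepsizes, while the Lagrangian gap at the averages of this pair enters the Lyapunov function. We use both ideas to change the stepsize of an oracle. The two layers let one call with stepsize $\gamma$ stand in for a call with another stepsize, and the gap pays for the difference. Dual strong convexity lets us do this for $f$ without losing any of its regularity.

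Section~\ref{secmom} presents this mechanism, and Section~\ref{secalg} the resulting algorithm. Section~\ref{seclow} shows that its rates cannot be improved, and Section~\ref{secgm} treats Krylov acceleration for quadratic problems. We first discuss earlier work and state our results.

\subsection{Related Work}

\paragraph{Splitting with a tuned stepsize.}
Complexities of order $\sqrt\kappa$ for \algn{PR} and \algn{ADMM} at the best stepsize were obtained by \citet{nis15,fra16,gis17}. \citet{bri26} improve the rate of \algn{PR} when regularity is spread over both functions, by moving quadratic terms between them in the primal and dual problems. Our Section~\ref{secB} uses a transfer of this kind. In these works, the best rate requires choosing the stepsize.

\paragraph{Krylov acceleration of ADMM.}
The closest work is that of \citet{zha16}; see also \citet{zha18}. They study \eqref{eqadmm} with $F_1$ quadratic and $F_2$ linear, given black-box solvers for one fixed penalty, and they accelerate \algn{ADMM} with \algn{GMRES}. In our notation, they prove a complexity of order $\sqrt\kappa$ for $\gamma\notin[1/L,1/\mu]$. Inside this interval, they obtain the order $\kappa^{2/3}$, assuming that the iteration matrix has a well-conditioned basis of eigenvectors. They leave two problems open. First, their experiments suggest the order $\sqrt\kappa$ for every $\gamma$. Second, they state that it is unknown whether this insensitivity to $\gamma$ extends to nonlinear problems.

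\paragraph{Momentum in splitting algorithms.}
\citet{gol14} and \citet{pat14} add Nesterov extrapolation to \algn{ADMM} and Douglas--Rachford splitting. Their accelerated rates require a quadratic term and a small stepsize. Plain extrapolation can fail, because the iterates may spiral \citep{poo19}. Other accelerated schemes prescribe a sequence of varying stepsizes \citep{cha11,dav17,li19,sab22,cha26}. Among them, \citet{li19} and \citet{sab22} combine primal momentum with a rescaled penalty, as we do when emulating a larger stepsize. The lower bound of \citet{cha26} concerns nonsmooth problems and free stepsizes.

\paragraph{Exact rates with a gradient oracle.}
For minimizing $f$ by means of $\nabla f$, the best factor is $1-1/\sqrt\kappa$. It is attained by the triple momentum method \citep{van18} and by the method of \citet{tay23}, with a composite extension in \citet{upa26}. The matching lower bound is due to \citet{dro22}. This is the limit $\gamma\to0$ of Model B, for which we claim no novelty.

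\subsection{Contributions}

We introduce the \emph{Momentum Peaceman--Rachford} algorithm (\algn{MPR}). It has constant coefficients, stores a fixed number of vectors, and calls each proximity operator once per iteration. Define
\begin{equation}\label{eqq}
q_A(\gamma)\coloneqq\max\Big(\rho,\,1-\sqrt{\gamma\mu},\,1-\frac1{\sqrt{\gamma L}}\Big),\qquad
q_B(\gamma)\coloneqq\max\Big(\rho,\,1-\sqrt{\frac{\lambda_\gamma}{\kappa}},\,1-\frac1{\sqrt{\lambda_\gamma}}\Big).
\end{equation}
\begin{itemize}
\item \textbf{Exact Rates for Every Stepsize:} The optimal factors in Models A and B are $q_A(\gamma)$ and $q_B(\gamma)$. \algn{MPR} attains them, and no deterministic algorithm has a smaller dimension-free factor. In particular, freezing both stepsizes leaves the optimal factor $\rho$ unchanged if and only if
\begin{equation}\label{eqflat}
\frac{4}{(\sqrt L+\sqrt\mu)^2}\le\gamma\le\frac{(\sqrt L+\sqrt\mu)^2}{4\mu L}.
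\end{equation}
\item \textbf{Insensitivity on Nonlinear Problems:} In Model B, $\mathcal O(\sqrt\kappa\log(\kappa/\epsilon))$ iterations reduce the error by a factor $\epsilon$, uniformly over $\gamma>0$. This settles the second problem of \citet{zha16}. A restart scheme keeps the order $\sqrt\kappa$ when $\mu$ and $L$ are unknown (Proposition~\ref{propfree}).
\item \textbf{Insensitivity of ADMM-GMRES:} The complexity of this method has order $\sqrt\kappa$ for every penalty, with no assumption on eigenvectors. This settles their first problem.
\end{itemize}
The table shows where each statement is proved.
\begin{center}
\begin{tabular}{l||l|l|l}
\hline
Setting & Model A & Model B & \algn{ADMM-GMRES}\\
\hline
Convergence factor & $q_A(\gamma)$ & $q_B(\gamma)$ & at most $\sqrt\rho$\\
Upper bound & Corollary~\ref{corA} & Corollary~\ref{corB} & Corollary~\ref{corgm}\\
Matching lower bound & Theorem~\ref{theolow} & Theorem~\ref{theolow} & ---\\
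\hline
\end{tabular}
\end{center}

\section{Nesterov Momentum as a Change of Stepsize}\label{secmom}

\citet[Section 2]{con26} contrast two accelerated methods, both of which maintain the relation $x^+=(1-\frac1a)x+\frac1az$ between an auxiliary point $z$ and an average $x$. The first computes $z$ by a proximal step of size $a\gamma$. The second, \algn{FISTA} \citep{bec09}, computes $x^+$ by a step of size $\gamma$ and extrapolates to get $z$. We read the second as an emulation of the large step by the small one. Their primal--dual algorithm also averages the dual variable, for the analysis only. We feed this average back into the iteration, which emulates a small step by a large one.

Let $\psi\in\Gamma_0(\X)$, let $\gamma>0$ be the available stepsize, $\sigma>0$ the desired one, and $a\ge1$. Set $\theta\coloneqq\max(1,\sigma/\gamma)$ and $\theta'\coloneqq\max(1,\gamma/\sigma)$. Given an input $m\in\X$ and averages $(x,u)$, the \emph{momentum step} computes
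\begin{align}
r&\coloneqq x+\gamma u+\tfrac1\theta(m-x-\sigma u),\qquad \hat x\coloneqq\prox_{\gamma\psi}(r),\qquad\hat u\coloneqq(r-\hat x)/\gamma,\notag\\
z&\coloneqq x+\theta(\hat x-x),\qquad v\coloneqq u+\theta'(\hat u-u),\label{eqstep}\\
x^+&\coloneqq\big(1-\tfrac1a\big)x+\tfrac1az,\qquad u^+\coloneqq\big(1-\tfrac1a\big)u+\tfrac1av.\notag
\end{align}
We write $(z,v,x^+,u^+)=\mathsf M_\psi^{\gamma,\sigma}(m;x,u)$, leaving $a$ implicit. For a reference pair with $u^\circ\in\partial\psi(x^\circ)$, define the gap
\begin{equation}\label{eqgap}
\G_\psi(x,u)\coloneqq\psi(x)+\psi^*(u)-\langle x,u^\circ\rangle-\langle x^\circ,u\rangle+\langle x^\circ,u^\circ\rangle.
\end{equation}
It is the sum of the Bregman distances of $\psi$ and $\psi^*$ from the reference pair, so it is nonnegative. If $u\in\partial\psi(x)$, it equals $\langle x-x^\circ,u-u^\circ\rangle$.

\begin{theorem}[Emulation of a stepsize]\label{theomom}
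Suppose that $1/a\le\sigma/\gamma\le a$ and $\G_\psi(x,u)<+\infty$. Then the momentum step satisfies $z+\sigma v=m$ and
\begin{equation}\label{eqmom}
a\,\G_\psi(x^+,u^+)\le(a-1)\,\G_\psi(x,u)+\langle z-x^\circ,v-u^\circ\rangle.
\end{equation}
\end{theorem}

A true call to $\prox_{\sigma\psi}$ would give $z+\sigma v=m$ and $\langle z-x^\circ,v-u^\circ\rangle\ge0$. Here this inner product can be negative, but the gap then decreases accordingly.

\begin{proof}
Since $\sigma\theta'=\gamma\theta$, we have $z+\sigma v=x+\sigma u+\theta(r-x-\gamma u)=m$.

Suppose that $\sigma\ge\gamma$. Then $\theta'=1$ and $v=\hat u\in\partial\psi(\hat x)$. The convex function $D\coloneqq\psi+\psi^*(v)-\langle\cdot,v\rangle$ is nonnegative and vanishes at $\hat x$. Since $x^+=(1-\frac\theta a)x+\frac\theta a\hat x$ and $1\le\theta\le a$,
\[
aD(x^+)\le(a-\theta)D(x)\le(a-1)D(x).
\]
With $ax^+-(a-1)x=z$, this is the first inequality below. The second is the convexity of $\psi^*$:
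\[
a\psi(x^+)-(a-1)\psi(x)\le\langle z,v\rangle-\psi^*(v),\qquad
a\psi^*(u^+)-(a-1)\psi^*(u)\le\psi^*(v).
\]
The affine terms of \eqref{eqgap} contribute $-\langle z,u^\circ\rangle-\langle x^\circ,v\rangle+\langle x^\circ,u^\circ\rangle$ to $a\G_\psi(x^+,u^+)-(a-1)\G_\psi(x,u)$. Summing gives \eqref{eqmom}.

If $\sigma\le\gamma$, then $\theta=1$ and $z=\hat x\in\partial\psi^*(\hat u)$. The same argument applies after exchanging $(\psi,x,\hat x,z,\theta)$ with $(\psi^*,u,\hat u,v,\theta')$.
\end{proof}

\begin{remark}
The inequality for $D$ is familiar from the analysis of \algn{FISTA} and from the off-by-one constraints of \citet{les16}. What we need is its two-sided form, valid for nonsmooth functions and for every ratio $\sigma/\gamma\in[1/a,a]$.
\end{remark}

Applying Theorem~\ref{theomom} to $f$ itself would ignore $\mu$ and $L$. Dual strong convexity lets us first remove both constants from $f$. The following representation is classical; see \citet{lan18} for a related reading of a gradient as a dual proximal step.

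\begin{lemma}\label{lemh}
A function $f$ is $\mu$-strongly convex and $L$-smooth if and only if there is $h\in\Gamma_0(\X)$ such that
\begin{equation}\label{eqh}
f(y)=\tfrac\mu2\sqn y+(L-\mu)\min_{p\in\X}\left\{h(p)+\tfrac12\sqn{y-p}\right\},\quad\forall y\in\X.
\end{equation}
In that case, $\nabla f(p+w)=\mu p+Lw$ whenever $w\in\partial h(p)$, and
\begin{equation}\label{eqproxh}
\prox_{\gamma f}\big((1+\gamma\mu)r\big)=\tfrac1{\lambda_\gamma}r+\big(1-\tfrac1{\lambda_\gamma}\big)\prox_{\lambda_\gamma h}(r),\quad\forall r\in\X.
\end{equation}
\end{lemma}

\begin{proof}
The assumption on $f$ means that $e\coloneqq(f-\frac\mu2\|\cdot\|^2)/(L-\mu)$ is convex and $1$-smooth. Equivalently, $e^*-\frac12\|\cdot\|^2=h^*$ for some $h\in\Gamma_0(\X)$, and $e$ is the Moreau envelope of $h$, with $\nabla e=I-\prox_h$ \citep[Theorem 18.15]{bau17}. If $w\in\partial h(p)$, then $\nabla e(p+w)=w$, which gives the formula for $\nabla f$. Finally, let $p=\prox_{\lambda_\gamma h}(r)$ and $w=(r-p)/\lambda_\gamma\in\partial h(p)$. The point $y=p+w$ satisfies $y+\gamma\nabla f(y)=(1+\gamma\mu)(p+\lambda_\gamma w)=(1+\gamma\mu)r$, which is \eqref{eqproxh}.
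\end{proof}

Since $\lambda_\gamma>1$, a call to $\prox_{\gamma f}$ is thus equivalent to a call to $\prox_{\lambda_\gamma h}$.

\section{The Momentum Peaceman--Rachford Algorithm (\algn{MPR})}\label{secalg}

Let $h$ be given by Lemma~\ref{lemh}, and set $p^\star\coloneqq\prox_h(x^\star)$ and $w^\star\coloneqq x^\star-p^\star$. Then
\begin{equation}\label{eqopt}
w^\star\in\partial h(p^\star),\qquad x^\star=p^\star+w^\star,\qquad-u^\star=\mu p^\star+Lw^\star.
\end{equation}
\algn{MPR}, shown in Algorithm~\ref{alg}, runs \algn{PR} with a stepsize $\sigma$ of our choice and replaces its two proximal steps with momentum steps on $g$ and $h$. The function $h$ is never formed, since \eqref{eqproxh} provides its proximity operator. If $\sigma=\gamma$, the averages play no role and $m^{t+1}=R_{\gamma f}R_{\gamma g}m^t$.

\begin{algorithm}[t]
\caption{Momentum Peaceman--Rachford algorithm (\algn{MPR})}\label{alg}
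\begin{algorithmic}[1]
\STATE \textbf{input:} imposed stepsize $\gamma>0$, emulated stepsize $\sigma>0$, initial point $s^0\in\X$
\STATE $q\coloneqq\max(\alpha_\sigma,\beta_\sigma)$, \ $a\coloneqq1/(1-q^2)$
\STATE $x^0\coloneqq\prox_{\gamma g}(s^0)$, \ $u^0\coloneqq(s^0-x^0)/\gamma$, \ $m^0\coloneqq x^0+\sigma u^0$
\STATE $r^0\coloneqq(x^0-\gamma u^0)/(1+\gamma\mu)$, \ $\bar p^0\coloneqq\prox_{\lambda_\gamma h}(r^0)$, \ $\bar w^0\coloneqq(r^0-\bar p^0)/\lambda_\gamma$
\FOR{$t=0,1,\ldots$}
\STATE $(z^{t+1},v^{t+1},x^{t+1},u^{t+1})\coloneqq\mathsf M_g^{\gamma,\sigma}(m^t;x^t,u^t)$
\STATE $y^t\coloneqq z^{t+1}-\sigma v^{t+1}$
\STATE $(p^{t+1},w^{t+1},\bar p^{t+1},\bar w^{t+1})\coloneqq\mathsf M_h^{\lambda_\gamma,\lambda_\sigma}\big(y^t/(1+\sigma\mu);\bar p^t,\bar w^t\big)$
\STATE $m^{t+1}\coloneqq(1-\sigma\mu)p^{t+1}+(1-\sigma L)w^{t+1}$
\STATE $s^{t+1}\coloneqq z^{t+1}+\gamma v^{t+1}$ \quad(output)
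\ENDFOR
\end{algorithmic}
\end{algorithm}

The output estimates the fixed point $s^\star\coloneqq x^\star+\gamma u^\star$ of \algn{PR}. This controls both solutions. Indeed, for any $s$, the points $x=\prox_{\gamma g}(s)$ and $u=(s-x)/\gamma$ satisfy $\sqn{x-x^\star}+\gamma^2\sqn{u-u^\star}\le\sqn{s-s^\star}$, by monotonicity of $\partial g$.

\subsection{General Lyapunov Analysis}

Let $\G_g^t\coloneqq\G_g(x^t,u^t)$ and $\G_h^t\coloneqq\G_h(\bar p^t,\bar w^t)$, with reference pairs $(x^\star,u^\star)$ and $(p^\star,w^\star)$, respectively. Let $m^\star\coloneqq x^\star+\sigma u^\star$ and $y^\star\coloneqq x^\star-\sigma u^\star$.

\begin{theorem}[One iteration of \algn{MPR}]\label{theolya}
In \algn{MPR}, suppose that $1/a\le\sigma/\gamma\le a$, and define
\[
\E^t\coloneqq\sqn{m^t-m^\star}+4\sigma a\big(q^2\G_g^t+q(L-\mu)\G_h^t\big).
\]
Then, for every $t\ge0$, we have $\E^{t+1}\le q^2\E^t$ and
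\begin{equation}\label{eqmain}
\|s^{t+1}-s^\star\|\le\sqrt2\,a^{3/2}q^t\,\|s^0-s^\star\|.
\end{equation}
\end{theorem}

\begin{proof}
The function $\gamma\mapsto\lambda_\gamma$ is increasing and $\gamma\mapsto\lambda_\gamma/\gamma$ is decreasing. Hence $\lambda_\sigma/\lambda_\gamma$ lies between $1$ and $\sigma/\gamma$. Moreover, the initial gaps are finite, because $u^0\in\partial g(x^0)$ and $\bar w^0\in\partial h(\bar p^0)$. By induction, Theorem~\ref{theomom} applies to all momentum steps.

\textbf{Step 1: Contraction.} Let $I_g\coloneqq\langle z^{t+1}-x^\star,v^{t+1}-u^\star\rangle$ and $I_h\coloneqq\langle p^{t+1}-p^\star,w^{t+1}-w^\star\rangle$. Since $a-1=aq^2$, the inequality \eqref{eqmom} reads
\begin{equation}\label{eqgaps}
a\G_g^{t+1}\le aq^2\G_g^t+I_g,\qquad a\G_h^{t+1}\le aq^2\G_h^t+I_h.
\end{equation}
From $m^t=z^{t+1}+\sigma v^{t+1}$ and the definition of $y^t$, we get
\begin{equation}\label{eqrefg}
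\sqn{y^t-y^\star}=\sqn{m^t-m^\star}-4\sigma I_g.
\end{equation}
Set $P\coloneqq(1+\sigma\mu)(p^{t+1}-p^\star)$ and $W\coloneqq(1+\sigma L)(w^{t+1}-w^\star)$. The identity $p^{t+1}+\lambda_\sigma w^{t+1}=y^t/(1+\sigma\mu)$ and \eqref{eqopt} give
\[
y^t-y^\star=P+W,\qquad m^{t+1}-m^\star=\beta_\sigma P-\alpha_\sigma W=c(P+W)+d(P-W),
\]
where
\[
c\coloneqq\frac{\beta_\sigma-\alpha_\sigma}2,\qquad d\coloneqq\frac{\alpha_\sigma+\beta_\sigma}2=\frac{\sigma(L-\mu)}{(1+\sigma\mu)(1+\sigma L)}>0,\qquad|c|+d=q.
\]
By convexity of the squared norm,
\begin{equation}\label{eqreff}
\sqn{m^{t+1}-m^\star}\le q\big(|c|\sqn{P+W}+d\sqn{P-W}\big)=q^2\sqn{y^t-y^\star}-4\sigma q(L-\mu)I_h.
\end{equation}
We substitute \eqref{eqrefg} into \eqref{eqreff} and add the inequalities \eqref{eqgaps} with weights $4\sigma q^2$ and $4\sigma q(L-\mu)$. The terms $I_g$ and $I_h$ cancel, leaving $\E^{t+1}\le q^2\E^t$.

\textbf{Step 2: The initial value.} Let $\delta\coloneqq\|s^0-s^\star\|$, $\theta\coloneqq\max(1,\sigma/\gamma)$ and $\theta'\coloneqq\max(1,\gamma/\sigma)$. Since $\G_g^0=\langle x^0-x^\star,u^0-u^\star\rangle\ge0$, expanding the squares shows that $\|m^0-m^\star\|\le\theta\delta$. Next,
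\[
\delta^2-4\gamma\G_g^0=\sqn{(1+\gamma\mu)(\bar p^0-p^\star)+(1+\gamma L)(\bar w^0-w^\star)}\ge4(1+\gamma\mu)(1+\gamma L)\G_h^0\ge4\gamma(L-\mu)\G_h^0,
\]
where the vector in the norm is $(x^0-x^\star)-\gamma(u^0-u^\star)$. Therefore, $\E^0\le(\theta^2+a\sigma/\gamma)\delta^2\le2a\theta\delta^2$.

\textbf{Step 3: The output.} By \eqref{eqgaps}, $-I_g\le aq^2\G_g^t$. Thus \eqref{eqrefg} yields $\sqn{y^t-y^\star}\le\E^t$, and $\sqn{m^t-m^\star}\le\E^t$ holds by definition. Since
\[
s^{t+1}-s^\star=\frac{1+\gamma/\sigma}2(m^t-m^\star)+\frac{1-\gamma/\sigma}2(y^t-y^\star),
\]
we obtain $\|s^{t+1}-s^\star\|\le\theta'\sqrt{\E^t}\le\theta'\sqrt{2a\theta}\,q^t\delta$. One of $\theta,\theta'$ equals $1$ and the other is at most $a$, which proves \eqref{eqmain}.
\end{proof}

\subsection{Accelerated Convergence with Both Stepsizes Frozen}

It remains to move $\sigma$ as close to $1/\sqrt{\mu L}$ as the condition of Theorem~\ref{theolya} permits.

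\begin{corollary}[Linear convergence in Model A]\label{corA}
Let $\gamma>0$, write $q_A=q_A(\gamma)$, and choose
\[
\sigma\coloneqq\begin{cases}
1/\sqrt{\mu L}&\mbox{if }q_A=\rho,\\
\gamma/(1-q_A^2)&\mbox{if }q_A=1-\sqrt{\gamma\mu}>\rho,\\
\gamma(1-q_A^2)&\mbox{if }q_A=1-1/\sqrt{\gamma L}>\rho.
\end{cases}
\]
Then $q_A\le1-1/\sqrt{\kappa_\gamma}$, and \algn{MPR} satisfies
\[
\|s^{t+1}-s^\star\|\le\sqrt2\,\kappa_\gamma^{3/4}\,q_A^t\,\|s^0-s^\star\|,\quad\forall t\ge0.
\]
\end{corollary}

\begin{proof}
We check in each case that $q=q_A$ and $1/a\le\sigma/\gamma\le a$.

In the first case, $\sigma\mu=\frac1{\sigma L}=\frac{1-\rho}{1+\rho}$, so that $\alpha_\sigma=\beta_\sigma=\rho$. Moreover, $\frac{\sigma}{a\gamma}=\frac{(1-\rho)^2}{\gamma\mu}$ and $\frac{\gamma}{a\sigma}=(1-\rho)^2\gamma L$. Both are at most $1$ exactly when $q_A=\rho$, which is the range \eqref{eqflat}.

In the second case, $\gamma\mu=(1-q_A)^2$, so that $\sigma\mu=\frac{1-q_A}{1+q_A}<\frac1{\sqrt\kappa}$. Hence $\beta_\sigma=q_A$, $\alpha_\sigma<\rho$, and $\sigma=a\gamma$. In the third case, $\sigma L=\frac{1+q_A}{1-q_A}>\sqrt\kappa$. Hence $\alpha_\sigma=q_A$, $\beta_\sigma<\rho$, and $\sigma=\gamma/a$.

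Finally, $1-\rho>1/\sqrt\kappa$ gives $1-q_A\ge1/\sqrt{\kappa_\gamma}$. Thus $a\le1/(1-q_A)\le\sqrt{\kappa_\gamma}$, and \eqref{eqmain} concludes the proof.
\end{proof}

For example, let $\kappa=10^6$ and $\gamma=4/L$. The factor of \algn{PR} is about $1-8\cdot10^{-6}$. With the same two oracles, the factor of \algn{MPR} is $\rho\approx1-2\cdot10^{-3}$.

\subsection{Accelerated Convergence with One Stepsize Frozen}\label{secB}

However extreme $\gamma$ is, the stepsize $\lambda_\gamma$ at which $h$ is accessed stays in $(1,\kappa)$. In Model B, we exploit this by attaching the quadratic terms of \eqref{eqh} to $g$. Define
\begin{equation}\label{eqex}
\tilde g\coloneqq\frac{g+\frac\mu2\|\cdot\|^2}{L-\mu},\qquad\tilde f(p)\coloneqq\min_{x\in\X}\left\{\tilde g(x)+\tfrac12\sqn{x-p}\right\}.
\end{equation}
The conjugate $\tilde f^*=\tilde g^*+\frac12\|\cdot\|^2$ is $1$-strongly convex and $\kappa$-smooth. So $\tilde f$ is $1$-smooth and $\frac1\kappa$-strongly convex, and minimizing $\tilde f+h$ is another instance of \eqref{eqp}, with the same condition number.

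\begin{corollary}[Linear convergence in Model B]\label{corB}
Let $\gamma>0$ and $s^0\in\X$. Run \algn{MPR} as in Corollary~\ref{corA} with $(f,g,\mu,L,\gamma)$ replaced by $(\tilde f,h,1/\kappa,1,\lambda_\gamma)$, starting from $s^0/(1+\gamma\mu)$. Let $s^t$ denote its outputs multiplied by $1+\gamma\mu$. Each iteration makes one call to $\prox_{\gamma f}$ and one to $\prox_{\tau g}$, with $\tau\coloneqq\frac{1+\lambda_\gamma}{L+\lambda_\gamma\mu}$. With $s^\star_B\coloneqq x^\star-\gamma u^\star$, we have
\[
\|s^{t+1}-s_B^\star\|\le\sqrt2\,\kappa^{3/4}\,q_B(\gamma)^t\,\|s^0-s_B^\star\|,\quad\forall t\ge0,\qquad\mbox{and}\qquad q_B(\gamma)<1-\frac1{\sqrt\kappa}.
\]
\end{corollary}

The point $s_B^\star$ is the fixed point of $R_{\gamma g}R_{\gamma f}$, and $x^\star=\prox_{\gamma f}(s_B^\star)$.

\begin{proof}
Write $\lambda=\lambda_\gamma$. The algorithm needs $\prox_{\lambda h}$, given by \eqref{eqproxh}, and $\prox_{\lambda\tilde f}$. The formula for the proximity operator of a Moreau envelope \citep[Theorem 6.63]{bec17} and a completion of the square give
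\[
\prox_{\lambda\tilde f}(r)=\frac{r+\lambda\,\prox_{(1+\lambda)\tilde g}(r)}{1+\lambda},\qquad\prox_{(1+\lambda)\tilde g}(r)=\prox_{\tau g}\Big(\frac{L-\mu}{L+\lambda\mu}\,r\Big).
\]
By \eqref{eqopt}, $-w^\star=(u^\star+\mu x^\star)/(L-\mu)\in\partial\tilde g(x^\star)$. Hence $\prox_{\tilde g}(p^\star)=x^\star$ and $\nabla\tilde f(p^\star)=p^\star-x^\star=-w^\star$. So $(p^\star,w^\star)$ is the primal--dual solution of the new instance, and the corresponding fixed point is $p^\star+\lambda w^\star=s_B^\star/(1+\gamma\mu)$. For this instance, $q_A$ becomes $q_B(\gamma)$, and $\kappa_\gamma$ becomes $\max(\kappa,\lambda,\kappa/\lambda)=\kappa$. Corollary~\ref{corA} gives the bound, and the strict inequality follows from $1<\lambda<\kappa$.
\end{proof}

\begin{remark}
The nonlinear version of the problem of \citet{zha16} is \eqref{eqadmm} with $F_2$ linear and $F_1$ smooth and strongly convex. Then $g=\iota_C+\langle c,\cdot\rangle$ for an affine set $C$. Corollary~\ref{corB} therefore uses only the two subproblem solvers of \algn{ADMM} with the given penalty. It reaches a relative error $\epsilon\le\frac12$ in $\mathcal O(\sqrt\kappa\log(\kappa/\epsilon))$ iterations, with an absolute constant.
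\end{remark}

\subsection{Accelerated Convergence with Unknown Constants}

The coefficients of \algn{MPR} depend on $\mu$ and $L$. These can be found by guessing and checking, in the spirit of \citet{nes13} and \citet{rou20}, without changing $\gamma$.

Let $\mathsf T$ be $R_{\gamma f}R_{\gamma g}$ in Model A and $R_{\gamma g}R_{\gamma f}$ in Model B, and let $s^\star$ now denote its fixed point. The residual $\mathrm{res}(s)\coloneqq\|s-\mathsf Ts\|$ costs one call to each oracle. Since $\mathsf T$ contracts with factor $\max(\alpha_\gamma,\beta_\gamma)\le1-1/\kappa_\gamma$,
\begin{equation}\label{eqres}
\tfrac12\,\mathrm{res}(s)\le\|s-s^\star\|\le\kappa_\gamma\,\mathrm{res}(s).
\end{equation}
In Model A, let $\ell\coloneqq1/\gamma$. In Model B, two calls to $\prox_{\gamma f}$ at distinct points reveal $\nabla f$ at two points $y\ne y'$, and we let $\ell\coloneqq\|\nabla f(y)-\nabla f(y')\|/\|y-y'\|\in[\mu,L]$. Set $\omega\coloneqq\max(\gamma\ell,\frac1{\gamma\ell})\le\kappa_\gamma$.

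We list the guesses $(4^{-i}\ell,4^j\ell)$ for $(\mu,L)$, with integers $i,j\ge1$, by nondecreasing level $n=i+j$. For each guess in turn, we run the algorithm of Corollary~\ref{corA} or~\ref{corB}, starting from the point $s^0$ with the smallest residual so far. This is possible even for a wrong guess, since all steps are explicit formulas in the oracles. We move to the next guess at the first $t$ that violates
\begin{equation}\label{eqtest}
\mathrm{res}(s^{t+1})\le C_n(1-2^{-n})^t\,\mathrm{res}(s^0),\qquad C_n\coloneqq3\omega\,2^{4n}.
\end{equation}

\begin{proposition}[Unknown $\mu$ and $L$]\label{propfree}
Let $\bar\kappa\coloneqq\kappa_\gamma$ in Model A and $\bar\kappa\coloneqq\kappa$ in Model B. The procedure reduces the initial residual by a factor $\epsilon\in(0,1)$ within
$\mathcal O\big(\sqrt{\bar\kappa}\,(\log\epsilon^{-1}+\log(2\bar\kappa)\log(2\kappa_\gamma))\big)$ oracle calls.
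\end{proposition}

\begin{proof}
Call a guess valid if $4^{-i}\ell\le\mu$ and $4^j\ell\ge L$. For a valid guess of level $n$, the relevant corollary holds with a factor at most $1-2^{-n}$ and a constant $\sqrt2\,2^{3n/2}$, and we have $\kappa_\gamma\le4^n\omega$. By \eqref{eqres}, the test \eqref{eqtest} then never fails. Since $\bar\kappa=\max(1,\ell/\mu)\max(1,L/\ell)$, there is a valid guess of some level $N$ with $4^N\le16\bar\kappa$. No higher level is visited.

Consider a run of level $n$ that ends after $T$ iterations, either by a failure or by reaching the target. Let $e^{-\Delta}\mathrm{res}(s^0)$ be the smallest residual among $s^0,\ldots,s^{T-1}$. If $T\ge2$, then $s^{T-1}$ passed the test, so that in all cases $T\le2+2^n(\Delta+\log C_n)$. Each run starts from the best point so far, so the numbers $\Delta$ sum to at most $\log\epsilon^{-1}$. There are fewer than $n$ guesses of level $n$. The total number of iterations is thus at most $2^N\log\epsilon^{-1}+\sum_{n\le N}n(2+2^n\log C_n)$, which has the stated order. Each iteration and each initialization uses $\mathcal O(1)$ calls.
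\end{proof}

\section{Matching Lower Bounds}\label{seclow}

In this section, $\X$ has infinite dimension, and $\mu$, $L$, $\gamma$ are fixed and known to the algorithms. We call a factor $q>0$ \emph{attainable} in a model if there is a constant $C_0$ with the following property. For every $t$, some deterministic algorithm making at most $t$ calls to each of the two oracles, in any order, returns on every instance a point $\hat x$ with
\[
\|\hat x-x^\star\|\le C_0\,q^t\big(\|x^\star\|+\|u^\star\|\big).
\]
The algorithms are not required to stay in the span of the answers they receive.

\begin{theorem}[Optimality of \algn{MPR}]\label{theolow}
The smallest attainable factor is $q_A(\gamma)$ in Model A and $q_B(\gamma)$ in Model B.
\end{theorem}

The hard instances are built on an orthonormal sequence $(e_i)_{i\ge1}$, and we write $x_i\coloneqq\langle x,e_i\rangle$. We call a map \emph{progressive} if, for every $n\ge1$, its value at a point $s$ with $s_i=0$ for all $i\ge n$ depends only on $s,e_1,\ldots,e_n$. The term $\rho$ comes from the classical quadratic chain \citep{nes04}, split between two functions as in \citet{arj15} and \citet{woo16}. The other terms come from the next lemma, proved in Section~\ref{secprooflem}. It plays the role for proximity operators that the construction of \citet{dro22} plays for gradients.

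\begin{lemma}\label{lemchain}
Let $\eta,\ell>0$ with $\eta\ell\ne1$, and let $q\coloneqq1-\sqrt{\min(\eta\ell,1/(\eta\ell))}$. There is a function $\psi\in\Gamma_0(\X)$, built on $(e_i)$, such that $\prox_{\eta\psi}$ is progressive and the minimizer of $\psi+\frac\ell2\|\cdot\|^2$ is a fixed nonzero multiple of $\sum_{i\ge1}q^ie_i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theolow}]
Corollaries~\ref{corA} and~\ref{corB}, with $s^0=0$ and one final proximal step, show that the two factors are attainable. We prove that no smaller factor is.

\textbf{Step 1: The resisting oracle.} Suppose that each oracle is either progressive or independent of $(e_i)$, and that an algorithm makes at most $N$ calls to progressive oracles. At the $n$-th such call, choose $e_n$ orthogonal to $e_1,\ldots,e_{n-1}$ and to all queries so far, including the current one. This determines the answer. Once $\hat x$ is returned, complete the orthonormal sequence with vectors orthogonal to all queries and to $\hat x$. All answers are correct for the resulting instance, and
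\begin{equation}\label{eqtail}
\sqn{\hat x-x^\star}\ge\sum_{i>N}(x_i^\star)^2.
\end{equation}
In each family below, $\|x^\star\|>0$ and $\|u^\star\|$ depend neither on $t$ nor on the choice of $(e_i)$. Thus, a bound $\|\hat x-x^\star\|\ge q^t\|x^\star\|$ for every $t$ and every algorithm excludes all factors below $q$.

\textbf{Step 2: The term $\rho$, in both models.} Let
\[
V\coloneqq\{x:x_{2j-1}=x_{2j}\ \forall j\ge1\},\qquad D\coloneqq\big\{x:x_1=\tfrac{1+\rho}2,\ x_{2j}=x_{2j+1}\ \forall j\ge1\big\}.
\]
Take $g=\iota_V$, and let $f$ be given by \eqref{eqh} with $h=\iota_D$. The two projections average pairs of consecutive coordinates, and $\proj_D$ also resets the first one. So they are progressive. By \eqref{eqproxh}, both proximity operators are progressive, for all stepsizes.

Let $x\coloneqq\sum_{j\ge1}\rho^j(e_{2j-1}+e_{2j})\in V$. The gradient $\nabla f(x)=\mu x+(L-\mu)(x-\proj_Dx)$ lies in the closed span of $(e_i)$. For every $j\ge1$,
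\[
\langle\nabla f(x),e_{2j-1}+e_{2j}\rangle=\rho^j\Big(2\mu+\frac{L-\mu}2\big(2-\rho-\rho^{-1}\big)\Big)=0,
\]
because $\rho+\rho^{-1}=2\frac{L+\mu}{L-\mu}$. Hence $\nabla f(x)\perp V$ and $x=x^\star$. With $N=2t$, \eqref{eqtail} gives $\|\hat x-x^\star\|\ge\rho^t\|x^\star\|$.

\textbf{Step 3: The other terms of $q_A$.} Take $f=\frac\ell2\|\cdot\|^2$, and $g=\psi$ from Lemma~\ref{lemchain} with $\eta=\gamma$. Only $\prox_{\gamma g}$ depends on $(e_i)$, so that \eqref{eqtail} holds with $N=t$ and gives $\|\hat x-x^\star\|\ge q^t\|x^\star\|$. If $\gamma\mu<1$, the choice $\ell=\mu$ yields $q=1-\sqrt{\gamma\mu}$. If $\gamma L>1$, the choice $\ell=L$ yields $q=1-1/\sqrt{\gamma L}$. When either condition fails, the corresponding term of $q_A$ is nonpositive.

\textbf{Step 4: The other terms of $q_B$.} Let $M\ge0$ and $g=\frac M2\|\cdot\|^2$. In \eqref{eqex}, we then have $\tilde f=\frac\ell2\|\cdot\|^2$ with $\ell=\frac{\mu+M}{L+M}\in[1/\kappa,1)$. Let $f$ be given by \eqref{eqh}, with $h=\psi$ from Lemma~\ref{lemchain} and $\eta=\lambda_\gamma$. Then $\prox_{\gamma f}$ is progressive by \eqref{eqproxh}, and no $\prox_{\tau g}$ depends on $(e_i)$. By the proof of Corollary~\ref{corB}, $p^\star$ minimizes $\tilde f+h$ and $x^\star=p^\star-\nabla\tilde f(p^\star)=(1-\ell)p^\star$. So \eqref{eqtail} with $N=t$ again gives $\|\hat x-x^\star\|\ge q^t\|x^\star\|$. For $M=0$, we get $q=1-\sqrt{\lambda_\gamma/\kappa}$. As $M\to\infty$, we get $q\to1-1/\sqrt{\lambda_\gamma}$, so that every factor below this limit is excluded by some finite $M$.
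\end{proof}

\subsection{Proof of Lemma~\ref{lemchain}}\label{secprooflem}

Let $b\coloneqq1-q\in(0,1)$, and define
\[
\xi\coloneqq\sum_{i\ge1}q^ie_i,\qquad c^n\coloneqq b^2\sum_{i<n}q^ie_i+bq^ne_n,\qquad C\coloneqq\overline{\mathrm{conv}}\{c^n:n\ge1\}.
\]
Since $c^n\to b^2\xi$, we have $b^2\xi\in C$. Since $b^2-b=-bq$, we also have
\begin{equation}\label{eqdiff}
c^{k+1}-c^k=bq^{k+1}(e_{k+1}-e_k),\quad\forall k\ge1.
\end{equation}

\textbf{Step 1: The map $s\mapsto\proj_C(s+\xi)$ is progressive.} Suppose that $s_i=0$ for all $i\ge n$. Let $c$ be the projection of $s+\xi$ onto $\mathrm{conv}\{c^1,\ldots,c^n\}$. This set lies in the span of $e_1,\ldots,e_n$, so $c$ depends only on $s,e_1,\ldots,e_n$. The vector $r\coloneqq s+\xi-c$ satisfies $\langle r,c^k-c\rangle\le0$ for $k\le n$. The $n$-th coordinate of $c$ is at most $bq^n$, so that $r_n\ge q^{n+1}$, while $r_i=q^i$ for $i>n$. Hence $r_n\ge r_{n+1}\ge r_{n+2}\ge\cdots$. By \eqref{eqdiff}, $\langle r,c^k\rangle$ is nonincreasing for $k\ge n$. Therefore $\langle r,c^k-c\rangle\le0$ for every $k$, which means that $c=\proj_C(s+\xi)$.

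\textbf{Step 2: The function $\psi$.} If $\eta\ell<1$, then $b^2=\eta\ell$. We take $\psi(x)\coloneqq\frac1\eta\sup_{c\in C}\langle c,x+\xi\rangle$, for which $\prox_{\eta\psi}(s)=s-\proj_C(s+\xi)$. Since $\partial\psi(-\xi)=C/\eta$ contains $\ell\xi$, the minimizer of $\psi+\frac\ell2\|\cdot\|^2$ is $-\xi$.

If $\eta\ell>1$, then $b^2=1/(\eta\ell)$. We take $\psi\coloneqq\iota_C-\frac1\eta\langle\xi,\cdot\rangle$, for which $\prox_{\eta\psi}(s)=\proj_C(s+\xi)$. The unconstrained minimizer of $\frac\ell2\|\cdot\|^2-\frac1\eta\langle\xi,\cdot\rangle$ is $b^2\xi$. It belongs to $C$, so it minimizes $\psi+\frac\ell2\|\cdot\|^2$.\qed

\section{Parameter Insensitivity of \algn{ADMM-GMRES}}\label{secgm}

We now turn to the first problem of \citet{zha16}. Let $F_1$ in \eqref{eqadmm} be quadratic with Hessian $H\succ0$, and let $F_2$ be linear. Let $\mu$ and $L$ be the extreme eigenvalues of $\nabla^2f=A_1H^{-1}A_1^*$, so that $\kappa$ is their condition number and $\gamma$ is their penalty. We use the following reduction from \citet[Sections 2.1--2.2]{zha16}. After $k\ge2$ iterations of \algn{ADMM-GMRES}, the relative residual of the optimality system is at most
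\begin{equation}\label{eqzw}
c_1\kappa_P\,E_{k-2}(K),\qquad\mbox{where}\quad E_k(K)\coloneqq\min\big\{\|P(K)\|:\deg P\le k,\ P(1)=1\big\}.
\end{equation}
The constants $c_1$ and $\kappa_P$ depend on the data and on $\gamma$, but not on $k$. Their matrix $K$ has the form $JR$, where $J$ is symmetric with $J^2=I$, and $R$ is orthogonally similar to $(I-\gamma\nabla^2f)(I+\gamma\nabla^2f)^{-1}$. Thus $R$ is symmetric, with spectrum in $[-\alpha_\gamma,\beta_\gamma]$.

The iterates of \algn{MPR} need not lie in the Krylov spaces of $K$, so bounding $E_k(K)$ takes a separate argument.

\begin{theorem}[Polynomial bound for every penalty]\label{theogm}
Let $K=JR$ with $J$ and $R$ as above. For every $k\ge3$,
\[
E_k(K)\le24\sqrt{\kappa k}\,\rho^{k-2}\quad\mbox{if }\gamma\in[1/L,1/\mu],\qquad E_k(K)\le2\rho^{(k-2)/2}\quad\mbox{otherwise}.
\]
\end{theorem}

\begin{proof}
Write $\alpha=\alpha_\gamma$ and $\beta=\beta_\gamma$. In Steps 1--3, $\gamma\in[1/L,1/\mu]$, so that $\alpha,\beta\in[0,1)$. We set $r\coloneqq\sqrt{\alpha\beta}$. From \eqref{eqnot},
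\begin{equation}\label{eqjou}
\frac{1+r^2}{\alpha+\beta}=\frac{L+\mu}{L-\mu}=\frac{1+\rho^2}{2\rho},
\end{equation}
which does not depend on $\gamma$. Since $2r\le\alpha+\beta$, this implies $r\le\rho$, and hence $1-r^2\ge1/\sqrt\kappa$.

\textbf{Step 1: Reduction to two eigenvalues.} We use a dilation, modeled on the classical unitary dilation of a contraction. For a symmetric matrix $S$ with spectrum in $[-\alpha,\beta]$, let
\[
\mathcal D(S)\coloneqq\begin{bmatrix}S&\Delta\\\Delta&(\beta-\alpha)I-S\end{bmatrix},\qquad\Delta\coloneqq\big((\beta I-S)(S+\alpha I)\big)^{1/2}.
\]
Diagonalizing $S$ splits $\mathcal D(S)$ into $2\times2$ blocks with trace $\beta-\alpha$ and determinant $-\alpha\beta$. Its only eigenvalues are thus $\beta$ and $-\alpha$. Note that $S=0$ is allowed.

Take $2k+2$ copies of the space, numbered from $0$. Let $\hat R$ act as $\mathcal D(R)$ on the copies $(0,1)$, and as $\mathcal D(0)$ on the copies $(2i,2i+1)$ for $1\le i\le k$. Let $\hat J$ act as $J$ on copy $0$, swap the copies $2i-1$ and $2i$ for $1\le i\le k$, and fix the last copy. Then $\hat K\coloneqq\hat J\hat R$ maps a vector $x$ of copy $0$ to $Kx$ in copy $0$ plus a vector of copy $2$. It maps copy $2i$ into copy $2i+2$ for $1\le i<k$. Hence the upper left block of $\hat K^i$ is $K^i$ for $i\le k$, and $\|P(K)\|\le\|P(\hat K)\|$ whenever $\deg P\le k$.

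\textbf{Step 2: Reduction to dimension two.} Both $\hat J$ and $\hat R$ are affine functions of orthogonal projections. By the theorem on two subspaces \citep{hal69}, the space is an orthogonal sum of minimal common invariant subspaces, of dimension one or two. Let $B$ be the restriction of $\hat K$ to one of them, so that $\|B\|\le1$. There are complex numbers $z_1,z_2$ of modulus at most $1$ with
\begin{equation}\label{eqquad}
(B-z_1I)(B-z_2I)=0,\qquad z_1z_2=r^2,\qquad z_1+z_2\in[-(\alpha+\beta),\alpha+\beta].
\end{equation}
Indeed, in dimension one, $B\in\{\pm\alpha,\pm\beta\}$, and we take $(z_1,z_2)=\pm(\alpha,\beta)$. In dimension two, minimality forces the restrictions of $\hat J$ and $\hat R$ to have the eigenvalues $\pm1$ and $\beta,-\alpha$, respectively. Then $\det B=r^2$ and $|\mathrm{tr}\,B|\le\alpha+\beta$, and we take the eigenvalues of $B$.

By \eqref{eqquad}, $B^2-r^2I=B\big((B-z_1I)+(B-z_2I)\big)$. For every polynomial $Q$, it follows that
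\[
(B^2-r^2I)Q(B)=B\big(Q(z_1)(B-z_2I)+Q(z_2)(B-z_1I)\big).
\]
Consequently, whether or not $B$ is diagonalizable,
\begin{equation}\label{eqblock}
\|(B^2-r^2I)Q(B)\|\le2|Q(z_1)|+2|Q(z_2)|.
\end{equation}

\textbf{Step 3: The polynomial.} Let $j\coloneqq k-2\ge1$, and let $T_j$ be the Chebyshev polynomial of degree $j$. Under the constraint $z_1z_2=r^2$, the sum $z_1^i+z_2^i$ is a real polynomial of exact degree $i$ in $z_1+z_2$. So there is a real polynomial $Q(z)=\sum_{i=0}^jb_iz^i$, of Faber type, such that
\begin{equation}\label{eqQ}
Q(z_1)+Q(z_2)=T_j\Big(\frac{z_1+z_2}{\alpha+\beta}\Big)\quad\mbox{whenever }z_1z_2=r^2.
\end{equation}
Taking $z_2=\bar z_1$ shows that $|2\,\mathrm{Re}\,Q|\le1$ on the circle of radius $r$. Parseval's identity gives $4b_0^2+2\sum_{i\ge1}b_i^2r^{2i}\le1$. By the Cauchy--Schwarz inequality, $|Q(z)|\le\sqrt{1/4+j/2}\le\sqrt j$ for $|z|\le r$.

In \eqref{eqquad}, one of the two numbers, say $z_2$, has modulus at most $r$. Then $|Q(z_2)|\le\sqrt j$, and $|Q(z_1)|\le1+\sqrt j$ by \eqref{eqQ}. With \eqref{eqblock} and Step 1, we obtain $\|(K^2-r^2I)Q(K)\|\le6\sqrt j$. On the other hand, \eqref{eqQ} at $(1,r^2)$ and \eqref{eqjou} give
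\[
Q(1)=\tfrac12(\rho^j+\rho^{-j})-Q(r^2)\ge\tfrac12\rho^{-j}-\sqrt j.
\]
If $4\sqrt j\rho^j>1$, the claimed bound exceeds $1$, and the polynomial $P=1$ suffices. Otherwise $Q(1)\ge\frac14\rho^{-j}$, and
\[
P(z)\coloneqq\frac{(z^2-r^2)Q(z)}{(1-r^2)Q(1)}\qquad\mbox{satisfies}\qquad\|P(K)\|\le24\sqrt{\kappa j}\,\rho^j.
\]

\textbf{Step 4: The other penalties.} If $\gamma\notin[1/L,1/\mu]$, then $R$ is definite. Replacing $(J,R)$ by $(-J,-R)$ if necessary, we assume that $R\succ0$. For every polynomial $Q$, we have $KQ(K^2)=JR^{1/2}Q(N)R^{1/2}$, where $N\coloneqq R^{1/2}JRJR^{1/2}$. So $\|KQ(K^2)\|\le\|Q(N)\|$. The matrix $N$ is symmetric, with spectrum between $\alpha^2$ and $\beta^2$, and $(1-\alpha^2)/(1-\beta^2)=\kappa/\lambda_\gamma^2$. Let $Q$ be the Chebyshev polynomial of degree $j=\lfloor(k-1)/2\rfloor$ for this interval, normalized by $Q(1)=1$. The standard estimate gives
\[
\|Q(N)\|\le2\left|\frac{\sqrt\kappa-\lambda_\gamma}{\sqrt\kappa+\lambda_\gamma}\right|^j\le2\rho^j,
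\]
since $1<\lambda_\gamma<\kappa$. We conclude with $P(z)=zQ(z^2)$ and $j\ge(k-2)/2$.
\end{proof}

Combining Theorem~\ref{theogm} with \eqref{eqzw} and $\sqrt\rho\le e^{-1/\sqrt\kappa}$ gives the following result.

\begin{corollary}[Complexity of \algn{ADMM-GMRES}]\label{corgm}
For every penalty $\gamma>0$ and every $k\ge5$, the relative residual of \algn{ADMM-GMRES} after $k$ iterations is at most $24\,c_1\kappa_P\sqrt{\kappa k}\,e^{-(k-4)/\sqrt\kappa}$. It is therefore below $\epsilon\le\frac12$ after $\mathcal O\big(\sqrt\kappa\log(c_1\kappa_P\kappa/\epsilon)\big)$ iterations.
\end{corollary}

\begin{remark}
For $\gamma\in[1/L,1/\mu]$, the bound of \citet{zha16} is $2c_1\kappa_P\kappa_X(1+\kappa^{-2/3})^{-0.209k}$, where $\kappa_X$ is the condition number of a basis of eigenvectors of $K$, assumed to exist. Theorem~\ref{theogm} removes $\kappa_X$ and gives, on this whole interval, the factor $\rho$ of optimally tuned \algn{PR}.
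\end{remark}

\section{Conclusion}

Primal--dual momentum with averaging parameter $a$ can multiply or divide the stepsize of a proximity operator by up to $a$, at no extra oracle cost. Inserted into Peaceman--Rachford splitting, it gives the best possible linear factor for every frozen stepsize. In Model B, these factors range from that of tuned \algn{PR} to that of the triple momentum method. Together with the bound for \algn{ADMM-GMRES}, this resolves both problems of \citet{zha16}. The optimality statements concern the convergence factors of deterministic algorithms. We have not optimized the multiplicative constants, and for unknown $\mu$ and $L$ we obtain the optimal order but not the exact factor.

\end{document}
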